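\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant

\newcommand\RR{\mathbb{R}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tN}{\widetilde{\nabla}}

\newtheorem{The}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}

\numberwithin{equation}{section}

\title{Hamilton-Jacobi equations on graphs:\\ a short proof by convexity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shu proved that the weak inf-convolution of a function on a graph, or on a metric space with compact balls, satisfies a Hamilton-Jacobi inequality, with equality at time zero. We derive this theorem in a few lines from convexity in time and the triangle inequality. The proof treats positive times and time zero together, covers all of Shu's cost functions, and works on every metric space.
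\end{abstract}
key words: Hamilton-Jacobi equations; Weak inf-convolution; Global slope

\section{Introduction}

On $\RR^n$ or on a complete Riemannian manifold, the equation $\partial_t u+\frac12|\nabla u|^2=0$ with a Lipschitz initial datum $f$ is solved by the Hopf-Lax formula
\begin{equation}\label{hl}
Q_tf(x)=\inf_{y}\left\{f(y)+\frac{d(x,y)^2}{2t}\right\},\qquad t>0,
\end{equation}
see \cite{evans,Villani}. Bobkov, Gentil and Ledoux \cite{BGL} used this fact to pass from log-Sobolev inequalities to transport inequalities. The equation was then studied on length spaces by Lott and Villani \cite{LV07}, and on metric spaces by Ambrosio, Gigli and Savar\'e \cite{AGS14} and by Gozlan, Roberto and Samson \cite{GRS14}. These works measure the gradient by a local slope, which vanishes identically on a graph.
\medskip

Shu \cite{Shu} found a version that remains informative on discrete spaces. On a metric space $(X,d)$, the length of the gradient is replaced by the global slope
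$$
|\tN f|(x):=\sup_{y\in X}\frac{[f(y)-f(x)]_-}{d(x,y)}\in[0,\infty],
$$
where $[a]_-=\max(0,-a)$ and $0/0=0$. The operator \eqref{hl} is replaced by
$$
\tQ_tf(x):=\inf_{p}\left\{\int f\,dp+\frac1{2t}\left(\int d(x,y)\,p(dy)\right)^2\right\},\qquad \tQ_0f:=f,
$$
where $p$ ranges over the Borel probability measures on $X$. This weak inf-convolution comes from the duality theorem of Gozlan, Roberto, Samson and Tetali \cite{GRST} for Marton's transport cost.
\medskip

The purpose of this note is to give a short proof of the main result of \cite{Shu}.

\begin{The}[{Shu \cite[Theorem 1.4]{Shu}}]\label{thm:main}
If $f\colon X\to\RR$ is lower semicontinuous and bounded from below, then for every $x\in X$ the derivatives below exist and
$$
\begin{cases}
\frac{\partial}{\partial t}\tQ_tf(x)+\frac12|\tN\tQ_tf|^2(x)\leq0 & \text{for all } t>0,\\[1mm]
\frac{\partial}{\partial t}\tQ_tf(x)|_{t=0}=-\frac12|\tN f|^2(x).
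\end{cases}
$$
The second line is an identity in $[-\infty,0]$.
\end{The}

The only earlier proof we know of is Shu's, which assumes that closed balls are compact. It reduces $\tQ_tf(x)$ to a one-dimensional inf-convolution of the convex hull of $r\mapsto\min\{f(y):d(x,y)=r\}$. It constructs optimal measures by Prokhorov's theorem, compares them with the one-dimensional minimizers, and takes the time derivative from \cite[Theorem 1.10]{GRS14}. The slope is then bounded by perturbing an optimal measure. Time zero needs a separate study of the convex hull and of the minimizers near the origin.

None of these steps is needed here. Write $u(t,x)=\tQ_tf(x)$. For all $t\geq0$, $s>0$ and $y\neq x$, the right derivative in time satisfies
\begin{equation}\label{idea}
\partial_t^+u(t,x)\leq\frac{u(t+s,x)-u(t,x)}{s}\leq\frac{u(t,y)-u(t,x)}{s}+\frac{d(x,y)^2}{2s^2}.
\end{equation}
The first inequality is convexity in time, and the second comes from the triangle inequality. The infimum of the right-hand side over $s$ and $y$ is exactly $-\frac12|\tN u(t,\cdot)|^2(x)$. What remains is to check differentiability for $t>0$, and the opposite bound at $t=0$, which is Young's inequality.
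\medskip

The ingredients have earlier sources, although we prove all of them below. Convexity in time is due to Fathi and Shu \cite[Proposition 2.2]{FS}, for the quadratic cost on discrete spaces, and our proof of it is theirs. It appears in \cite{Shu} only in an application, after Theorem \ref{thm:main} has been established. The second inequality in \eqref{idea} adapts the bound $Q_{t+s}\leq Q_sQ_t$, valid on all metric spaces \cite{LV07,GRS14}. Testing that bound at a prescribed speed $d(x,y)/s$, and using Young's inequality in the other direction, is the classical way to treat $Q_t$; see \cite[Section 3.3]{evans}, \cite[Section 2]{LV07}, and the formula for the local slope in \cite[Lemma 3.1.5]{AGS08}. In those arguments $s$ tends to $0$, which forces $y$ to tend to $x$. Our observation is that convexity makes every $s>0$ admissible, so the same computation reaches every point $y$ and yields the global slope.
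\medskip

Section \ref{preliminaries} establishes three properties of $\tQ_t$ for a general convex cost. Section \ref{sec:proof} deduces Theorem \ref{thm:main}, together with its general form \cite[Theorem 3.1]{Shu}. Section \ref{sec:example} shows on an example why convexity matters. For the consequences of the theorem for functional inequalities, see \cite{Shu,FS}.

\section{Preliminaries}\label{preliminaries}

\subsection{Notations}

\subsubsection*{Space}

From now on $(X,d)$ is any metric space, for instance a connected graph with its graph distance, and $f\colon X\to\RR$ is a Borel function bounded from below. For a Borel probability measure $p$ and $x\in X$, put
$$
r_x(p):=\int d(x,z)\,p(dz).
$$
The triangle inequality gives $r_x(p)\leq r_y(p)+d(x,y)$. Let $\mathcal P_f$ be the set of those $p$ for which $\int f\,dp$ and $r_x(p)$ are finite. This set is convex, does not depend on $x$, and contains the Dirac masses.

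\subsubsection*{Inf-convolution operator}

As in \cite{Shu}, the cost $\alpha\colon[0,\infty)\to[0,\infty)$ is convex and $\mathcal C^1$, with $\alpha(0)=\alpha'(0)=0$. Its conjugate is
$$
\alpha^*(\lambda):=\sup_{v>0}\{\lambda v-\alpha(v)\}\in[0,\infty],\qquad \lambda\in[0,\infty].
$$
In particular $\alpha^*(0)=0$ and $\alpha^*(\infty)=\infty$. For $t>0$ and $r\geq0$ set $c(t,r):=t\alpha(r/t)$. Set also $c(0,0):=0$, and $c(0,r):=\infty$ for $r>0$. The function $c$ is non-decreasing in $r$, positively homogeneous, and subadditive:
\begin{equation}\label{subadd}
c(t+s,r+\rho)\leq c(t,r)+c(s,\rho),\qquad t,s,r,\rho\geq0.
\end{equation}
For $t,s>0$, this is the convexity of $\alpha$ at the points $r/t$ and $\rho/s$, with weights proportional to $t$ and $s$. If $t=0$, then either $r=0$ and equality holds, or the right-hand side is infinite; likewise if $s=0$. Being homogeneous and subadditive, $c$ is jointly convex.

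For $t\geq0$ and $x\in X$, the weak inf-convolution is
$$
\tQ_tf(x):=\inf_{p\in\mathcal P_f}J_x(t,p),\qquad\text{where}\quad J_x(t,p):=\int f\,dp+c\big(t,r_x(p)\big).
$$
Measures outside $\mathcal P_f$ would not lower the infimum, so this is the operator of \cite{Shu}. Taking $p=\delta_x$ shows that $\inf f\leq\tQ_tf(x)\leq f(x)$. Since $r_x(p)=0$ only for $p=\delta_x$, the definition gives $\tQ_0f=f$.

\subsection{Properties of the operator $\tQ_t$}

\begin{Lem}\label{lem}
Let $x\in X$.
\begin{description}
\item $(i)$ The function $t\mapsto\tQ_tf(x)$ is convex on $[0,\infty)$.
\item $(ii)$ For all $y\in X$, $t\geq0$ and $s>0$,
$$
\tQ_{t+s}f(x)\leq\tQ_tf(y)+s\,\alpha\left(\frac{d(x,y)}{s}\right).
$$
\item $(iii)$ The function $t\mapsto\tQ_tf(x)$ is differentiable on $(0,\infty)$.
\end{description}
\end{Lem}

\begin{proof}
$(i)$ Both $\int f\,dp$ and $r_x(p)$ are affine in $p$, and $c$ is convex. Hence $J_x$ is jointly convex in $(t,p)$, and its infimum over the convex set $\mathcal P_f$ is convex in $t$.
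\medskip

$(ii)$ For $p\in\mathcal P_f$, the triangle inequality and \eqref{subadd} give
$$
c\big(t+s,r_x(p)\big)\leq c\big(t+s,r_y(p)+d(x,y)\big)\leq c\big(t,r_y(p)\big)+c\big(s,d(x,y)\big).
$$
Add $\int f\,dp$ and take the infimum over $p$.
\medskip

$(iii)$ We touch the convex function $h(t):=\tQ_tf(x)$ from above by a differentiable one, as in the standard envelope argument \cite{BS}. If $\alpha\equiv0$, then $h$ is constant on $(0,\infty)$. Otherwise $\alpha(v)\to\infty$ as $v\to\infty$. Fix $t>0$, choose $p_n$ with $J_x(t,p_n)\to h(t)$, and put $r_n:=r_x(p_n)$. Since $c(t,r_n)\leq J_x(t,p_n)-\inf f$, the real sequence $(r_n)$ is bounded, and we may assume that it converges to some $r$. For $s>0$, letting $n\to\infty$ in
$$
h(s)\leq J_x(s,p_n)=J_x(t,p_n)+c(s,r_n)-c(t,r_n)
$$
gives $h(s)-h(t)\leq c(s,r)-c(t,r)$. Divide by $s-t$ and let $s$ tend to $t$ from each side. The one-sided derivatives of $h$, which exist by $(i)$, then satisfy
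$$
h'_+(t)\leq\partial_tc(t,r)\leq h'_-(t).
$$
Convexity gives $h'_-(t)\leq h'_+(t)$, so they are equal.
\end{proof}

\section{Hamilton-Jacobi equation: Proof of Theorem \ref{thm:main}}\label{sec:proof}

Theorem \ref{thm:main} is the case $\alpha(v)=v^2/2$, $\alpha^*(\lambda)=\lambda^2/2$, of the following statement.

\begin{The}\label{thm:general}
Let $(X,d)$ be a metric space, let $f\colon X\to\RR$ be Borel and bounded from below, and let $x\in X$.
\begin{description}
\item $(i)$ At every $t>0$, the function $t\mapsto\tQ_tf(x)$ is differentiable and
$$
\frac{\partial}{\partial t}\tQ_tf(x)+\alpha^*\left(|\tN\tQ_tf|(x)\right)\leq0.
$$
\item $(ii)$ In $[-\infty,0]$,
$$
\lim_{t\to0^+}\frac{\tQ_tf(x)-f(x)}{t}=-\alpha^*\left(|\tN f|(x)\right).
$$
In particular, $\tQ_tf(x)\to f(x)$ as $t\to0^+$ whenever the right-hand side is finite.
\end{description}
\end{The}

\begin{proof}
Fix $t\geq0$ and write $g:=\tQ_tf$. By Lemma \ref{lem} $(i)$, the right derivative in time at $(t,x)$ exists in $[-\infty,\infty)$ and equals
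$$
D_t:=\inf_{s>0}\frac{\tQ_{t+s}f(x)-g(x)}{s}.
$$
By Lemma \ref{lem} $(ii)$,
$$
-D_t\geq\frac{g(x)-g(y)}{s}-\alpha\left(\frac{d(x,y)}{s}\right)\qquad\text{for all } y\in X,\ s>0.
$$
The choice $y=x$ gives $-D_t\geq0$. If $g(y)<g(x)$ and $v>0$, the choice $s=d(x,y)/v$ gives
$$
-D_t\geq v\,\frac{[g(y)-g(x)]_-}{d(x,y)}-\alpha(v).
$$
This bound also holds when $g(y)\geq g(x)$, because $-D_t\geq0$. Taking the supremum over $y$ and then over $v$, we obtain
\begin{equation}\label{key}
-D_t\geq\alpha^*\left(|\tN\tQ_tf|(x)\right)\qquad\text{for all } t\geq0.
\end{equation}
Together with Lemma \ref{lem} $(iii)$, this proves Item $(i)$.
\medskip

For Item $(ii)$, put $\lambda:=|\tN f|(x)$. By \eqref{key}, $D_0\leq-\alpha^*(\lambda)$, which settles the case $\alpha^*(\lambda)=\infty$. Otherwise $\lambda$ is finite and $f\geq f(x)-\lambda\,d(x,\cdot)$ on $X$. Hence, for all $t>0$ and $p\in\mathcal P_f$,
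\begin{equation}\label{young}
J_x(t,p)\geq f(x)-t\left(\lambda\,\frac{r_x(p)}{t}-\alpha\left(\frac{r_x(p)}{t}\right)\right)\geq f(x)-t\,\alpha^*(\lambda).
\end{equation}
Taking the infimum over $p$ yields $D_0\geq-\alpha^*(\lambda)$.
\end{proof}

\begin{Rem}\normalfont
Theorem \ref{thm:general} contains \cite[Theorem 3.1]{Shu}. There, closed balls are compact, $f$ is lower semicontinuous, and Item $(ii)$ is stated when $|\tN f|(x)$ lies in an interval $[0,l)$ on which $\alpha^*$ is finite.
\end{Rem}

\begin{Rem}\normalfont
Semicontinuity was not used above. In Theorem \ref{thm:main}, it ensures in addition that $\tQ_tf(x)\to f(x)$ at points of infinite slope. Indeed, given $\epsilon>0$, choose $\eta>0$ such that $f(y)\geq f(x)-\epsilon$ whenever $d(x,y)<\eta$. With $\lambda:=(f(x)-\inf f)/\eta$, we have $f\geq f(x)-\epsilon-\lambda\,d(x,\cdot)$ on all of $X$. The computation \eqref{young} then gives $f(x)-\epsilon-t\lambda^2/2\leq\tQ_tf(x)\leq f(x)$.
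\end{Rem}

\section{Example}\label{sec:example}

We compare $Q_t$ and $\tQ_t$ on the two-point example of \cite[Section 5]{Shu}. Let $X=\{0,1\}$ with $d(0,1)=1$, let $\alpha(v)=v^2/2$, and let $f(0)=1$, $f(1)=0$. Both $Q_tf$ and $\tQ_tf$ vanish at the point $1$, while
$$
Q_tf(0)=\min\left(1,\frac1{2t}\right),\qquad
\tQ_tf(0)=\min_{0\leq\theta\leq1}\left\{1-\theta+\frac{\theta^2}{2t}\right\}=
\begin{cases}1-\frac t2 & t\leq1,\\[1mm] \frac1{2t} & t\geq1.\end{cases}
$$
The classical operator satisfies the inequality of Lemma \ref{lem} $(ii)$, but it is not convex in time. The conclusion of the theorem fails for it: for $0<t<1/2$,
$$
\frac{\partial}{\partial t}Q_tf(0)+\frac12|\tN Q_tf|^2(0)=\frac12>0.
$$
For $\tQ_t$ and $0\leq t\leq1$, the same expression equals $-\frac12+\frac12(1-\frac t2)^2$. It vanishes at $t=0$ and is negative for $0<t\leq1$. Thus, as Shu observed, the inequality at positive times cannot be improved to an equality.

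\end{document}
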